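# Carrier-free Wave Front Sensing with three series phase modulations in a compound interferometer for a gravitational-wave detector

Claude

*Autonomous unpublished manuscript*

## Abstract

Wave Front Sensing demodulated at the difference frequency of two phase-modulation sidebands (PMPMWFS) was recently demonstrated in KAGRA as a way to sense the recycling-cavity axis separately from the arm axes. Its signal still contains the carrier, because series modulators also generate light at the difference frequency. We show that a third, equally spaced phase modulation of opposite sign cancels this light. For incommensurate frequencies the cancellation is exact at every modulation depth, in any interferometer. A small adjustment of the drive also cancels the leakage of the sidebands into the arm, so that the end-mirror response vanishes at all Gouy and demodulation phases. For small carrier loss, the signal per unit loss is $1/\sqrt2$. A Mach–Zehnder modulator gives $1/2$, and no passive, memoryless, carrier-free two-tone modulator exceeds $2/3$. The sharp limit for arbitrary waveforms is $0.952$. A closed-form model of KAGRA shows that two-tone PMPMWFS can hardly separate the end mirrors from the recycling mirror PR3 when both arms are used. The third tone reduces the relative end-mirror response about 100-fold with one arm and 30-fold for the common mode of two arms, and the adjustment removes the remainder.

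## 1. Introduction.

Laser interferometric detectors of Gravitational Waves (GWs) consist of several coupled cavities, whose axes must stay aligned throughout an observation. Misalignment is usually measured by Wave Front Sensing (WFS), in which a Quadrant Photo Diode (QPD) detects the beat between the carrier and a phase-modulated (PM) sideband [1, 2]. The carrier resonates in the arms, so arm motion masks the signals of the Power Recycling Cavity (PRC) and the incident beam.

Beats between two sidebands are used for alignment in Advanced LIGO [3] and Advanced Virgo [4]. Hirose, Tanaka, Miyakawa and Ushiba [5] applied such a beat, which they call PMPMWFS, to the separation of the PRC and arm axes. They derived the signal and controlled the Power-Recycled X-arm (PRXARM) of KAGRA [6] with it. After they combined several QPD channels, the response to the end mirror ETMX was 7.4% (pitch) and 3.3% (yaw) of that to the PRC mirror PR3.

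Their derivation also shows why the arm remains visible. Two Electro Optic Modulators (EOMs) in series create "sidebands of sidebands" at the difference frequency. These beat with the carrier, with the same weight as the wanted beat.

The problem is familiar from length sensing. The established remedies are to place the EOMs in the two paths of a Mach–Zehnder interferometer [7, 8], or to add an amplitude modulator [9]. Both discard light. KAGRA has also tested a Mach–Zehnder modulator with a delay line, whose displacement noise was above the requirement in that test [10]. None of these addresses the small part of each sideband that enters the arms.

Cancelling an unwanted line with an added phase-locked tone is an old idea [11]. We also recall its being proposed for third-harmonic locking signals in LIGO. It does not apply directly here, because the sidebands of sidebands form an amplitude modulation, which a phase modulation at the same frequency cannot cancel.

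In this paper, we propose a PMPMWFS that removes the carrier using series phase modulation alone. We then null the end-mirror response completely, including the sideband leakage, and find the largest signal that a passive, memoryless, carrier-free modulator can give. To our knowledge these results are new.

Section 2 contains the derivations. Section 3 applies them to the PRXARM and to the Power Recycled Fabry–Pérot Michelson Interferometer (PRFPMI) of KAGRA. The work is theoretical. All new numbers are evaluations of the closed formulas below, and no measurement or simulation is reported.

## 2. Derivation of the carrier-free PMPMWFS.

Section 2.1 describes the model. Sections 2.2 and 2.3 derive the modulated field and the signal. Section 2.4 derives the exact null, and Sec. 2.5 the limit on the signal size.

### 2.1 Model for the derivation.

Let $\omega_a$ and $\omega_b$ be the modulation angular frequencies, and let $\delta=\omega_a-\omega_b$, with $0<\delta<\omega_b$. The modulator multiplies the laser field $E_1$ by

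$$U(t)=\sum_\nu a_\nu e^{i\nu t},\tag{1}$$

where $\nu=0$ is the carrier.

The interferometer is any passive linear optical system, and its mirrors are treated as static. Unit incident amplitude at frequency $\nu$ produces a transverse field $e_\nu$ on the QPD. We write $(e,e')$ for the integral of $e^*e'$ over one half of the QPD minus that over the other half. The QPD output at frequency $\delta$ is then $2|E_1|^2\,\mathrm{Re}(Se^{i\delta t})$, with

$$S=\sum_\nu a_{\nu+\delta}\,a_\nu^*\,(e_\nu,e_{\nu+\delta}).\tag{2}$$

The I-phase and Q-phase signals are the two quadratures of $S$.

The carrier field $e_0$ appears only in the terms $\nu=0$ and $\nu=-\delta$. We therefore call a modulation *carrier-free* if

$$a_\delta=a_{-\delta}=0.\tag{3}$$

In that case $S$ does not depend on $e_0$ at all. This holds at every port and for any misalignment, detuning or mode mismatch.

For a small tilt $\theta$ of a mirror with beam radius $w$, put $\Theta=2\pi w\theta/\lambda$. In the modal description [2],

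$$e_\nu=r_\nu u^{00}+\Theta\,\mu_\nu e^{i\eta}u^{10},\tag{4}$$

where $\eta$ is the Gouy phase at the QPD. The reflectances $r_\nu$ and tilt responses $\mu_\nu$ are bounded in $\nu$. The only nonzero overlaps are $(u^{00},u^{10})=(u^{10},u^{00})=\sqrt{2/\pi}$, so

$$S=\sqrt{2/\pi}\;\Theta\,(Ae^{i\eta}+Be^{-i\eta}),\tag{5}$$

$$A=\sum_\nu a_{\nu+\delta}a_\nu^*\,\mu_{\nu+\delta}r_\nu^*,\qquad B=\sum_\nu a_{\nu+\delta}a_\nu^*\,r_{\nu+\delta}\mu_\nu^*.\tag{6}$$

We call $(A,B)$ the sensing vector of the mirror. Its largest response over all Gouy and demodulation phases is $R=|A|+|B|$.

### 2.2 Derivation of the electric field with three phase modulations.

Two series modulations with indices $m_a$ and $m_b$ give $a_{\pm\delta}=-J_1(m_a)J_1(m_b)$ [5]. We add a third at $\omega_c=\omega_a+\delta$, with index $-m_b$. Then $U=e^{i\phi}$, where

$$\begin{aligned}\phi(t)&=m_a\cos\omega_at+m_b\cos\omega_bt-m_b\cos\omega_ct\\&=m_a\cos\omega_at+2m_b\sin\omega_at\,\sin\delta t.\end{aligned}\tag{7}$$

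Treat $x=\omega_at$ and $y=\delta t$ as independent angles, and expand

$$\exp\left[i(m_a\cos x+2m_b\sin x\sin y)\right]=\sum_{j,k}c_{jk}\,e^{i(jx+ky)}.\tag{8}$$

The left side is unchanged by $(x,y)\to(-x,y+\pi)$. Hence $c_{jk}=(-1)^kc_{-j,k}$, and in particular

$$c_{0,k}=0\quad\text{for odd }k.\tag{9}$$

If $\omega_a/\delta$ is irrational, the only solutions of $j\omega_a+k\delta=\pm\delta$ are $(j,k)=(0,\pm1)$. Consequently, *the modulation (7) is exactly carrier-free for all $m_a$ and $m_b$.*

A mode cleaner usually forces commensurate frequencies. Let $\omega_a=N\delta$ with $N$ an integer. Since $U$ is even in $t$,

$$a_{\delta}=a_{-\delta}=\sum_{j\ne0}c_{j,1-jN}.$$

With $\langle\cdot\rangle$ denoting an average, the average over $y$ in Eq. (8) gives

$$c_{jk}=\left\langle e^{im_a\cos x}J_k(2m_b\sin x)\,e^{-ijx}\right\rangle .\tag{10}$$

The inequality $|J_k(z)|\le|z/2|^{|k|}/|k|!$ for real $z$ then yields

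$$|a_{\pm\delta}|\le\sum_{j\neq0}\frac{m_b^{|jN-1|}}{|jN-1|!}.\tag{11}$$

KAGRA has $N=5$, and the leading term can be bounded more sharply. The substitutions $x\to-x$ and $x\to\pi-x$ in Eq. (10) give

$$|c_{1,-4}|=\left|\left\langle\sin(m_a\cos x)J_4(2m_b\sin x)\cos x\right\rangle\right|\le\frac{m_am_b^4}{24}\langle\cos^2x\sin^4x\rangle=\frac{m_am_b^4}{384}.\tag{12}$$

For $m_a=m_b=0.15$, as in Ref. [5], Eq. (12) and the remaining terms of Eq. (11) give $|a_{\pm\delta}|<2.2\times10^{-7}$. This is less than $4\times10^{-5}$ of the two-tone value.

### 2.3 Derivation of the demodulated signals.

To cover both drive errors and deliberate adjustments, we introduce two complex parameters $\xi$ and $\zeta$:

$$\phi=m_a\cos\omega_at+m_b\cos\omega_bt-m_b\,\mathrm{Re}\!\left[(1+\xi)e^{i\omega_ct}\right]+\tfrac12m_am_b\,\mathrm{Re}\!\left[\zeta e^{i\delta t}\right].\tag{13}$$

Let $m_a$ and $m_b$ be of order $m$, and put $\xi_\pm=\xi\pm i\zeta$. Expanding $U=1+i\phi-\phi^2/2+\cdots$ gives, to leading order,

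$$\begin{gathered}a_{\pm\omega_a}=\tfrac i2m_a,\qquad a_{\pm\omega_b}=\tfrac i2m_b,\qquad a_{\omega_c}=-a_{-\omega_c}^*=-\tfrac i2m_b(1+\xi),\\a_\delta=\tfrac14m_am_b\,\xi_+,\qquad a_{-\delta}^*=\tfrac14m_am_b\,\xi_-.\end{gathered}\tag{14}$$

Define the beat of two neighbouring sideband pairs by

$$H(\nu)=(e_\nu,e_{\nu+\delta})+(e_{-\nu-\delta},e_{-\nu}).$$

Its sensing vector is

$$A_\nu=\mu_{\nu+\delta}r_\nu^*+\mu_{-\nu}r_{-\nu-\delta}^*,\qquad B_\nu=r_{\nu+\delta}\mu_\nu^*+r_{-\nu}\mu_{-\nu-\delta}^*.\tag{15}$$

Because $\omega_b>\delta$, Eq. (2) has no terms of order $m^0$ or $m^1$. Its second-order terms are

$$\frac{S}{m_am_b/4}=H(\omega_b)-(1+\xi)H(\omega_a)+\xi_+(e_0,e_\delta)+\xi_-(e_{-\delta},e_0)+O(m).\tag{16}$$

The scheme of Ref. [5] is the case $\xi=-1$, $\zeta=0$, and Eq. (7) is the case $\xi=\zeta=0$. A Mach–Zehnder modulator has $U=\frac12(e^{im_a\cos\omega_at}+e^{im_b\cos\omega_bt})$. The three signals are therefore

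$$\frac{S}{m_am_b/4}\simeq\begin{cases}H(\omega_b)-H(0)&\text{two tones in series},\\H(\omega_b)-H(\omega_a)&\text{three tones in series},\\\tfrac14H(\omega_b)&\text{Mach–Zehnder}.\end{cases}\tag{17}$$

A phase-modulated beam has constant power, so the weights in Eq. (2) sum to zero. The wanted beat must therefore be balanced by another. With two tones the balancing beat involves the carrier, and the third tone replaces it with a beat between sidebands.

Equation (16) also gives the tolerance. An error $\xi$ in the third tone restores a fraction $|\xi|$ of the two-tone carrier term. Errors of 1% in amplitude and 10 mrad in phase still leave a 70-fold suppression. The balance condition involves no parameter of the interferometer.

### 2.4 Derivation of the exact end-mirror null.

A carrier-free signal still responds weakly to the end mirror, because the sidebands leak into the arm. We cancel this response by readmitting a small, controlled carrier term.

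In this subsection $\mu_\nu$ refers to one end mirror, or to one fixed combination of end-mirror tilts. Let

$$(A',B')=(A_{\omega_b}-A_{\omega_a},\;B_{\omega_b}-B_{\omega_a})$$

be its three-tone sensing vector, in units of $m_am_b/4$. By Eq. (16), the conditions $A=B=0$ become, as $m\to0$,

$$\begin{aligned}\mu_0r_{-\delta}^*\,\xi_-+\mu_\delta r_0^*\,\xi_+-\tfrac12A_{\omega_a}(\xi_++\xi_-)&=-A',\\r_\delta\mu_0^*\,\xi_++r_0\mu_{-\delta}^*\,\xi_--\tfrac12B_{\omega_a}(\xi_++\xi_-)&=-B'.\end{aligned}\tag{18}$$

Suppose that the carrier response dominates, in the sense that

$$\Delta\equiv|\mu_0|\min_\pm|r_{\pm\delta}|-|r_0|\max_\pm|\mu_{\pm\delta}|-\max(|A_{\omega_a}|,|B_{\omega_a}|)>0.\tag{19}$$

Take the equation whose first term contains the larger of $|\xi_+|$ and $|\xi_-|$. Its left side has modulus at least $\Delta\max|\xi_\pm|$. The system is therefore invertible, and its solution satisfies

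$$|\xi|,\,|\zeta|\le\max|\xi_\pm|\le\frac{\max(|A'|,|B'|)}{\Delta}.\tag{20}$$

To pass to finite depth, fix $m_a/m_b$. The full sums (6) are bounded sesquilinear forms in the coefficients of $U$, and $U$ depends real-analytically on $(m,\xi,\zeta)$ in mean square. Both sums are $O(m^2)$, so $4(A,B)/(m_am_b)$ extends analytically to $m=0$. There it has the zero just found, with an invertible derivative with respect to $(\xi,\zeta)$. The implicit function theorem continues this zero to $m>0$.

Consequently, *under condition (19) and for all sufficiently small modulation depths, there is a drive of the form (13) for which the linear end-mirror response is exactly zero at every Gouy phase and every demodulation phase.* This includes all orders of sidebands, and it holds for commensurate frequencies. We call it the trimmed modulation.

The same argument can be applied to $(a_\delta,a_{-\delta}^*)$ in Eq. (14) instead of $(A,B)$. It shows that the residual in Eq. (11) can alternatively be trimmed to zero. Both conclusions survive additional tones with indices of order $m$, provided these create no line at $\pm\delta$ at first or second order.

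### 2.5 Derivation of the largest carrier-free signal.

Modulation takes power from the carrier, so modulators should also be compared at equal carrier loss. We consider every carrier-free modulator with $|U(t)|\le1$. This class includes series EOMs, the balanced Mach–Zehnder modulator, and combined amplitude and phase modulators. It excludes devices that store light, such as the delay line of Ref. [10]. We assume that $\omega_b/\delta$ is not half an odd integer.

Define $L=2(1-|a_0|)$, which is the fractional loss of carrier power to leading order. For the signal we take the ideal case in which only $\pm\omega_b$ resonate in the cavity of interest. Thus $\mu_{\pm\omega_b}=\mu$, all other $\mu_\nu$ vanish, and the neighbouring lines have $r_\nu=1$. Equation (6) gives $R=|\mu|W/2$, where

$$W=2\Big|\sum_{\nu=\pm\omega_b}a_\nu a_{\nu-\delta}^*\Big|+2\Big|\sum_{\nu=\pm\omega_b}a_{\nu+\delta}a_\nu^*\Big|.\tag{21}$$

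To leading order, the Mach–Zehnder modulator has $W=m_am_b/4$ and $L=(m_a^2+m_b^2)/4$, so its best ratio is $W/L=1/2$. The modulation (7) has $W=m_am_b$ and $L=(m_a^2+2m_b^2)/2$. It reaches $W/L=1/\sqrt2$ at $m_a=\sqrt2\,m_b$.

For a general modulator, choose the overall phase so that $a_0\ge0$, and write $U=1-\rho+iv$ with $\rho$ and $v$ real. The condition $|U|\le1$ implies

$$\rho\ge0,\qquad v^2\le2\rho.\tag{22}$$

The Fourier coefficients satisfy $\rho_0=L/2$ and $v_0=0$, and Eq. (3) gives $\rho_{\pm\delta}=0$. Equation (22) also gives $|\rho_\nu|\le L/2$ and $|v_\nu|\le\sqrt L$.

Put $h_k=2v_{\omega_b+k\delta}$ and $h(y)=\sum_kh_ke^{iky}$. Each sum in Eq. (21) equals $\frac14(h_0h_{-1}^*+h_1h_0^*)+O(L^{3/2})$. A shift of the time origin makes the bracket real and non-negative, so

$$W=\mathrm{Re}\left[\langle h\rangle^*\langle2h\cos y\rangle\right]+O(L^{3/2}).\tag{23}$$

Next, multiply $v^2\le2\rho$ by $K=1+\sigma\cos\delta t$, with $0\le\sigma\le1$, and average. This gives $\langle v^2K\rangle\le L$.

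The weight $K$ couples only lines separated by $\delta$. The average is thus a sum of non-negative contributions, one from each ladder of lines with spacing $\delta$. We keep the ladder through $\omega_b$ and its mirror image. If $\omega_b/\delta$ is an integer, these two meet at $\nu=0$, where $v_0=0$. We then cut the ladder there and set $h_k=0$ for $\omega_b+k\delta\le0$. In either case,

$$\tfrac12\langle|h|^2K\rangle\le L.\tag{24}$$

For a *two-tone* modulator, $v$ consists of $\omega_a$ and $\omega_b$ up to a remainder of mean square $o(L)$. Taking $\sigma=1$ gives

$$L\ge\tfrac12\left(|h_0|^2+|h_1|^2+\mathrm{Re}\,h_1h_0^*\right)-o(L)\ge\tfrac32W-o(L).\tag{25}$$

For an arbitrary waveform, take $\sigma<1$ and $\beta>0$. The inequality $\mathrm{Re}(X^*Y)\le|\beta X+Y|^2/(4\beta)$, the Cauchy–Schwarz inequality and Eq. (24) give

$$\mathrm{Re}\left[\langle h\rangle^*\langle2h\cos y\rangle\right]\le\frac{|\langle h(\beta+2\cos y)\rangle|^2}{4\beta}\le\frac{I}{2\beta}L,\qquad I=\left\langle\frac{(\beta+2\cos y)^2}{K}\right\rangle.\tag{26}$$

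With $\sigma=\sin2\gamma$ and $0\le\gamma<\pi/4$, we have $\langle e^{iky}/K\rangle=(-\tan\gamma)^{|k|}/\cos2\gamma$. Therefore

$$I=\frac{\beta^2-4\beta\tan\gamma+2/\cos^2\gamma}{\cos2\gamma}.$$

The ratio $I/(2\beta)$ is least at $\beta=\sqrt2/\cos\gamma$, where it equals $2/[\cos\gamma\,(\sqrt2+2\sin\gamma)]$. Minimizing over $\gamma$ gives

$$C=\frac{2}{\cos\gamma\,(\sqrt2+2\sin\gamma)}=0.952\ldots,\qquad\sin\gamma=\frac{\sqrt{34}-\sqrt2}{8}.\tag{27}$$

To see that $C$ cannot be lowered, let $\omega_b/\delta$ be irrational and take

$$U=\exp\left[is\,g(\delta t)\cos\omega_bt\right],\qquad g(y)=\frac{\beta+2\cos y}{1+\sigma\cos y}.$$

Then

$$a_{\pm\delta}=\langle J_0(sg)\cos y\rangle=-\frac{s^2}{4}\langle g^2\cos y\rangle+O(s^4)=\frac{s^2}{4}\frac{\partial I}{\partial\sigma}+O(s^4).$$

At the minimizing parameters, $\partial I/\partial\sigma=0$ and $\partial^2I/\partial\sigma^2>0$. A change of order $s^2$ in $\sigma$ therefore makes $U$ exactly carrier-free.

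As $s\to0$, we have $h\simeq sg$ and $L\simeq s^2\langle g^2\rangle/2\simeq s^2\langle g^2K\rangle/2$. Moreover, $gK=\beta+2\cos y$, and $\langle2g\cos y\rangle=\beta\langle g\rangle$ at the minimizing parameters. Hence Eqs. (24) and (26) become equalities in the limit.

Consequently, *every carrier-free modulator with $|U|\le1$ obeys $W\le CL+O(L^{3/2})$, and pure phase modulation attains the constant. Two-tone modulators obey $W\le\frac23L+o(L)$.* The three-tone value $1/\sqrt2$ thus exceeds that of every two-tone modulator in this class.

## 3. Carrier-free PMPMWFS signal in the PRXARM and PRFPMI of KAGRA.

Section 3.1 describes the two configurations. Section 3.2 derives their reflection coefficients and checks them against Ref. [5]. Section 3.3 compares the modulation schemes.

### 3.1 PRXARM and PRFPMI of KAGRA.

We label each line by its multiple $n$ of the mode-cleaner spacing $f_{\rm seed}=5.627$ MHz. The sidebands of Ref. [5] are $n=8$ and $n=10$, demodulated at $n=2$. The third tone is $n=12$ (67.52 MHz). It passes the mode cleaner, and the demodulation frequency is unchanged.

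As in the calculation of Ref. [5], we omit KAGRA's modulation at $n=3$. It first contributes at $n=2$ in third order, through $8-3-3$, so it can be absorbed in the trim of Sec. 2.4.

The PRC round-trip phases through the X and Y paths are $202.4^\circ$ and $157.4^\circ$ per unit of $n$ [5, 6]. We round them to $9\pi/8$ and $7\pi/8$, so that $n=8$ is exactly resonant. Excluding the arm reflection, the factor returned to the Power Recycling Mirror (PRM) is

$$G_n=\begin{cases}-\tfrac12e^{-9\pi in/8}&\text{PRXARM},\\-\tfrac12\left(e^{-9\pi in/8}+e^{-7\pi in/8}\right)=-(-1)^n\cos(n\pi/8)&\text{PRFPMI}.\end{cases}\tag{28}$$

The two arms are taken to be identical. "ETM" means ETMX in the PRXARM and the common tilt of the two end mirrors in the PRFPMI.

### 3.2 Theoretical calculations for the two configurations.

Let the arm have input transmittance $T=1-r_i^2$, end reflectivity $r_e$, one-way Gouy phase $\psi$ and round-trip phase $\varphi_n$. For the TEM00 ($l=0$) and TEM10 ($l=1$) modes, put $z_l=r_ee^{-i\varphi_n+2il\psi}$. The arm reflectance is

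$$F_l=\frac{r_i-z_l}{1-r_iz_l}.$$

We use $F_0=-0.954$ for the carrier, and $F_l=1$ for fields that do not resonate in the arm.

A tilted mirror converts TEM00 to TEM10 with amplitude $i\Theta$. For the ETM, the light builds up in the arm as TEM00, is converted once, and builds up again as TEM10. Apart from a constant phase, the conversion per unit $\Theta$ is

$$\kappa_n^{\rm ETM}=\frac{Tr_ee^{i(\psi-\varphi_n)}}{(1-r_iz_0)(1-r_iz_1)}\simeq\begin{cases}\dfrac{i(1-F_0)}{2\sin\psi}&n=0,\\[2ex]\dfrac{T}{2[\cos(\varphi_n-\psi)-\cos\psi]}&\text{off resonance}.\end{cases}\tag{29}$$

The exact expression has modulus at least $Tr_e/4$. No choice of sideband frequency therefore closes the leakage path.

PR3 is met before and after the arm reflection. Neglecting the Gouy phase of $0.6^\circ$ between PR3 and the arm, $\kappa_n^{\rm PR3}=F_0+F_1$.

Let the PRM have transmittance $T_p=1-r_p^2$, and let $\psi_p$ be the one-way Gouy phase of the PRC. Summing the PRC round trips gives

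$$r_n=\frac{r_p-G_nF_0}{1-r_pG_nF_0},\qquad\mu_n=P_n\kappa_n,\qquad P_n=\frac{T_pG_n}{(1-r_pG_nF_0)(1-r_pG_nF_1e^{2i\psi_p})}.\tag{30}$$

A phase common to all $\mu_n$ has been absorbed in $\eta$.

Table 1 compares $(2\pi w/\lambda)|\mu_n|$ for ETMX with the matrix elements in Tables 1–3 of Ref. [5]. All seven agree within 3%, with no fitted parameter.

**Table 1.** Modulus of the TEM10 reflection element per radian of ETMX tilt in the PRXARM.

| $n$ | 0 | +8 | −8 | +10 | −10 | +2 | −2 |
|---|---|---|---|---|---|---|---|
| Eqs. (29), (30) | $1.62\times10^4$ | 250 | 192 | 48 | 71 | 7.7 | 47 |
| Ref. [5] | $1.65\times10^4$ | 244 | 189 | 48 | 72 | 7.7 | 47 |

### 3.3 Comparison between the modulation schemes.

Substituting Eq. (30) into Eqs. (15) and (17) gives Table 2. The intermediate values are listed in the Appendix. At these frequencies $S$ has no third-order terms, so the relative corrections are $O(m^2)$. Equations (11) and (12) ensure that higher orders do not bring back a significant carrier term.

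**Table 2.** Largest response $R$ at the reflection port, in units of $m_am_b/4$.

| Configuration | Modulation | PR3 | ETM | ETM/PR3 |
|---|---|---|---|---|
| PRXARM | Two tones [5] | 0.69 | 0.151 | 0.22 |
| | Mach–Zehnder | 0.15 | $5.0\times10^{-4}$ | $3.4\times10^{-3}$ |
| | Three tones | 0.89 | $2.0\times10^{-3}$ | $2.3\times10^{-3}$ |
| | Three tones, trimmed | $\simeq0.89$ | 0 | 0 |
| PRFPMI | Two tones [5] | 9.3 | 1.34 | 0.14 |
| | Mach–Zehnder | 2.3 | $9.0\times10^{-3}$ | $3.9\times10^{-3}$ |
| | Three tones | 8.1 | 0.038 | $4.7\times10^{-3}$ |
| | Three tones, trimmed | $\simeq8.1$ | 0 | 0 |

Two-tone PMPMWFS rejects the ETM by combining channels. The I-phase and Q-phase outputs of two QPDs $90^\circ$ apart in Gouy phase are orthogonal coordinates of $(A,B)\in\mathbb R^4$. A combination that rejects the ETM therefore keeps at most a fraction $\sin\chi$ of the PR3 signal, where $\chi$ is the angle between the two sensing vectors.

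In the PRFPMI this angle is small, for two reasons. First, $G_{-n}=G_n$. Apart from the sideband leakage, $e_{-\nu}=e_\nu$, so every $H(\nu)$ is real and both mirrors appear at the same demodulation phase. Second, $P_0/P_8$ is a real multiple of

$$\frac{1-r_pe^{2i\psi_p}}{1+r_pe^{2i\psi_p}}\;\longrightarrow\;-i\tan\psi_p\qquad(r_p\to1).\tag{31}$$

Since $\kappa_0^{\rm ETM}$ is imaginary, $\mu_0^{\rm ETM}/\mu_8^{\rm PR3}$ is nearly real. Both mirrors thus appear at nearly the same Gouy phase as well.

The calculation leads to the following observations.

- **Two tones can separate the mirrors in the PRXARM.** Table 4 gives $\chi\simeq72^\circ$, consistent with the separation achieved in Ref. [5]. In our model most of this angle comes from the Gouy phase. The offset in demodulation phase is about $25^\circ$, less than the near-orthogonality described in Ref. [5]. We could not trace this difference, since the TEM00 reflectances are not tabulated there.

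- **This separation does not carry over to the PRFPMI.** There $\chi\simeq2^\circ$. A combination of two-tone reflection-port channels that rejects the ETM keeps only about 4% of the PR3 signal.

- **The third tone needs no combination of channels.** It lowers ETM/PR3 by a factor of about 100 in the PRXARM and about 30 in the PRFPMI. The PR3 signal is 129% and 87% of its two-tone value, respectively.

- **The signal is larger than with a Mach–Zehnder modulator.** Before trimming, the two schemes reject the ETM about equally well. At equal indices, the three-tone PR3 signal is 6.0 times larger in the PRXARM and 3.5 times larger in the PRFPMI. At equal carrier loss the factors are 2.1 and 1.2.

- **The exact null needs only a small trim.** Condition (19) holds, with $\Delta=0.075$ in the PRXARM and $\Delta=0.67$ in the PRFPMI. Equation (20) bounds $|\xi|$ and $|\zeta|$ by 0.015 and 0.031, respectively. For $m_a=m_b=0.15$, the leading-order index of the tone at $\delta$ is below $4\times10^{-4}$. By Eq. (16), the PR3 response changes by less than 1%.

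- **The differential end-mirror tilt is small but is not nulled.** For this tilt, $G_n$ in the numerator of $P_n$ is replaced by $i(-1)^n\sin(n\pi/8)$, which vanishes for $n=0$ and $n=\pm8$. Its response relative to PR3 is $6\times10^{-4}$ with three tones and $3\times10^{-4}$ with two.

In practice, the depth of the null will be set by the stability of the drive and of the optical gains in Eq. (18). The scheme also keeps two known drawbacks of sideband–sideband sensing: the signal is of second order in the indices, and it can have an offset at perfect alignment [3]. The derivations of Sec. 2 also apply with signal recycling, but we have not evaluated the signal sizes or condition (19) for that configuration.

## 4. Conclusion.

We have shown that one additional series phase modulation removes the carrier from PMPMWFS. The cancellation is exact at any depth for incommensurate frequencies, and it leaves less than $4\times10^{-5}$ of the carrier term for the frequencies and indices of Ref. [5]. A small trim nulls the response to one end mirror, or to the common mode of two, at all Gouy and demodulation phases. The signal per unit carrier loss exceeds that of every passive, memoryless, carrier-free two-tone modulator, and the sharp limit over all waveforms is 0.952. In our model of KAGRA's PRFPMI, rejecting the common end-mirror tilt with two tones leaves about 4% of the PR3 signal, whereas the trimmed three-tone scheme leaves about 87%. An experimental test remains to be done.

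## Appendix. Parameters used in the calculation

From the parameters of Ref. [5] we take $T=0.004$, $T_p=0.10$, an arm round-trip loss of 95 ppm, $\psi=126.078^\circ$, $\psi_p=16.018^\circ$ and $\lambda=1064$ nm. Losses of the PRC mirrors are neglected. The 3000 m arm with 1900 m mirror radii has $w=3.53$ cm and $\varphi_n=n\times222.4475^\circ$ modulo $360^\circ$. In both configurations $r_{-n}=r_n^*$.

**Table 3.** Values of Eqs. (29) and (30). Phases are in degrees.

| $n$ | 0 | 2 | 8 | 10 | 12 |
|---|---|---|---|---|---|
| $\kappa^{\rm PR3}_{\pm n}$ | 0.046 | 2 | 2 | 2 | 2 |
| $10^3\kappa^{\rm ETM}_{n}$ | $1209i$ | 1.49 | −8.16 | 1.88 | 1.33 |
| $10^3\kappa^{\rm ETM}_{-n}$ | $1209i$ | −7.45 | 6.27 | −5.07 | 2.92 |
| PRXARM $r_n$ | 0.862 | 0.980∠−1.1 | 0.854 | 0.930∠3.9 | 0.969∠2.4 |
| PRXARM $P_n$ | 0.0641∠169.8 | 0.0248∠153.3 | 0.1466∠22.8 | 0.1225∠−83.0 | 0.0532∠−143.6 |
| PRXARM $P_{-n}$ | 0.0641∠169.8 | 0.0303∠−171.8 | 0.1466∠22.8 | 0.0668∠99.1 | 0.0344∠133.2 |
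| PRFPMI $r_n$ | −0.056 | 0.991 | −1 | 0.734 | 0.949 |
| PRFPMI $P_{\pm n}$ | 0.562∠164.4 | 0.0263∠167.2 | 3.609∠68.7 | 0.384∠39.5 | 0 |

**Table 4.** Sensing vectors in units of $m_am_b/4$. Phases are in degrees.

| | PR3 $A$ | PR3 $B^*$ | ETM $A$ | ETM $B^*$ |
|---|---|---|---|---|
| PRXARM, two tones | 0.327∠−18.6 | 0.360∠35.2 | 0.0763∠78.2 | 0.0751∠81.7 |
| PRXARM, three tones | 0.410∠−22.7 | 0.476∠55.8 | 0.00095∠35 | 0.00107∠−153 |
| PRFPMI, two tones | 4.64∠73.1 | 4.64∠73.1 | 0.689∠74.3 | 0.654∠74.5 |
| PRFPMI, three tones | 4.06∠79.1 | 4.06∠79.1 | 0.0176∠67 | 0.0205∠−110 |
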